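\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\Sym}{\mathscr{S}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\title{On the values of elliptic Dedekind sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the set of values taken by Sczech's elliptic Dedekind sums at coprime arguments, and so answer the analogue for these sums of a question of Rademacher and Grosswald.
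Over an imaginary quadratic field of class number one, other than the two for which the sums vanish, the normalised sums take \emph{every} rational value.
Each value is taken on a dense subset of the complex plane, and at a fraction whose denominator is polynomially bounded in the height of the value.
For a general imaginary quadratic order the values form a group, generated by $\QQ$ and the image of Sczech's homomorphism.
Both results come from a theorem on traces in the cosets of the commutator subgroup of a Bianchi group.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this article is the range of the elliptic Dedekind sums, together with a related problem on matrices over imaginary quadratic orders.

\subsection{Elliptic Dedekind sums}

Let $s(a,c)$ be the classical Dedekind sum.
Rademacher and Grosswald~\cite[p.~28]{RG} asked which rational numbers occur among its values.
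Hickerson~\cite{Hickerson} proved that the points $(a/c,s(a,c))$ are dense in the plane, but the exact range remained unknown for much longer.
The only integer of the form $12s(a,c)$ is $0$.
If $12s(a,c)=k/q$ in lowest terms, then $k$ obeys congruences modulo a divisor of $24$, which depend on $q$.
Girstmair~\cite{Girstmair} conjectured that there are no further restrictions.
Kural~\cite{Kural} confirmed this for even $q$ and in some other cases, and L\"ageler~\cite{Lageler} has recently proved it in general.

We consider the same question for the sums introduced by Sczech~\cite{Sczech}.
Let $L\subset\CC$ be a lattice whose ring of multipliers $\OO=\{z\in\CC: zL\subseteq L\}$ is an order of discriminant $\Delta$ in an imaginary quadratic field $K$.
For $k=1,2$ put
\[
E_k(z)=\sum_{\substack{w\in L\\ w+z\neq0}}(w+z)^{-k}|w+z|^{-s}\Bigm|_{s=0},
\]
in the sense of analytic continuation.
For $a,c\in\OO$ with $c\neq0$, the \emph{elliptic Dedekind sum} is
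\[
D(a,c)=\frac1c\sum_{w\in L/cL}E_1\Bigl(\frac{aw}{c}\Bigr)E_1\Bigl(\frac{w}{c}\Bigr).
\]
If $\Delta=-3$ or $\Delta=-4$, then $E_2(0)$ and all these sums vanish.
Whenever the sums are discussed, we assume that $E_2(0)\neq0$.
Following Ito~\cite{Ito}, we normalise them by
\[
\Dt(a,c)\coloneqq\frac{D(a,c)}{\sqrt{\Delta}\,E_2(0)},
\qquad\text{where }\sqrt\Delta=i\sqrt{|\Delta|}.
\]
We call $a$ and $c$ \emph{coprime} if $a\OO+c\OO=\OO$.

Suppose first that $K\neq\QQ(i),\QQ(\sqrt{-3})$ has class number one and that $L$ is its ring of integers.
Then $E_2(0)\neq0$, and $\Dt(a,c)$ is rational (see~\cite[p.~200]{Ito}).
Writing the elements of $K$ as quotients of coprime integers, we obtain a function $\Dt\colon K\to\QQ$.
For Euclidean $K$, Ito~\cite{Ito} showed that its graph is dense in $\CC\times\RR$, and its limiting distribution was studied by Bordignon and Minelli~\cite{BM}.
Berkopec, Branch, Heikkinen, Nunn and Wong~\cite{BBHNW} proved that the values of $\Dt$ are dense in $\RR$ whenever $L$ has real $j$-invariant.
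Bartell, Halverson, Schlader, Truex and Wong~\cite{BHSTW} extended Ito's theorem on the graph to arbitrary imaginary quadratic fields.

These results correspond to Hickerson's theorem, and they do not decide whether a given number is a value.
Our first theorem shows that none of the classical restrictions survives.

\begin{thm}\label{thm:classnumberone}
Let $K\neq\QQ(i),\QQ(\sqrt{-3})$ be an imaginary quadratic field of class number one, and let $L$ be its ring of integers.
Then $\Dt\colon K\to\QQ$ is surjective, and each of its fibres is dense in $\CC$.
Moreover, for all integers $k$ and $n\geq1$ there are coprime $a,c\in\OO$ with
\[
\Dt(a,c)=\frac kn
\quad\text{and}\quad
0<|c|\ll\max\{|k|,n\}^{14}.
\]
\end{thm}

For general $L$ the values need not be rational, and the answer involves the group $\Gamma\coloneqq\SL_2(\OO)$.
Put
\[
\omega\coloneqq\frac{\Delta+\sqrt\Delta}{2}
\quad\text{and}\quad
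I(z)\coloneqq\frac{z-\bar z}{\sqrt\Delta},
\]
so that $\OO=\ZZ+\ZZ\omega$ and $I(u+v\omega)=v$ for real $u,v$.
Sczech~\cite{Sczech} proved that
\begin{equation}\label{eq:Sczech}
\Psi\mat abcd\coloneqq
\begin{cases}
I\bigl((a+d)/c\bigr)-\Dt(a,c)&\text{if }c\neq0,\\
I(b/d)&\text{if }c=0,
\end{cases}
\end{equation}
defines a homomorphism $\Psi\colon\Gamma\to(\CC,+)$.
(His homomorphism $\Phi$ equals $\sqrt\Delta\,E_2(0)\Psi$.)
Since $\Gamma$ is finitely generated, so is $\Psi(\Gamma)$.

\begin{thm}\label{thm:range}
Let $L$ be any lattice with complex multiplication and $E_2(0)\neq0$.
Then
\[
\bigl\{\Dt(a,c): a,c\in\OO\text{ coprime},\ c\neq0\bigr\}=\QQ+\Psi(\Gamma).
\]
For each $t$ in this set, the quotients $a/c$ of the coprime pairs with $\Dt(a,c)=t$ are dense in $\CC$.
\end{thm}

In particular, the sum of two values is again a value, and every rational number is a value for every such lattice.

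\subsection{Traces in Bianchi groups}

By~\eqref{eq:Sczech}, to prescribe $\Dt(a,c)$ it is enough to prescribe both the quotient $(a+d)/c$ and the class of the matrix in the abelianisation of $\Gamma$.
For $x\in K$ we therefore consider
\[
\mathscr{X}(x)\coloneqq\Bigl\{\mat abcd\in\Gamma: a+d=xc\Bigr\}.
\]
Only $I(x)$ enters~\eqref{eq:Sczech}, so we are free to add a rational number to $x$.
The next theorem says that this freedom removes every obstruction.

\begin{thm}\label{thm:traces}
Let $\OO$ be an order in an imaginary quadratic field $K$, and let $v\in\QQ$.
There is an $x\in K$ with $I(x)=v$ such that, for every coset $C$ of $[\Gamma,\Gamma]$ in $\Gamma$, the set
\[
\Bigl\{\frac ac:\mat abcd\in\mathscr{X}(x)\cap C,\ c\neq0\Bigr\}
\]
is dense in $\CC$.
\end{thm}

Parts of the argument have counterparts in earlier work.
Lemma~\ref{lem:transfer} is a matrix form of Girstmair's parametrisation of the classical sums with a given denominator $q$.
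The case $j=q$ of Lemma~\ref{lem:parabolic} corresponds to his observation that the normalised sums with this denominator form classes modulo $q^2-1$ (see~\cite{Girstmair}).
The map $\psi_q$ below is the analogue of the Dedekind--Rademacher homomorphism, which also figures in~\cite{Lageler}.
Making one entry of a unimodular row prime, as in Lemma~\ref{lem:primes}, is a device familiar from the theory of Mennicke symbols~\cite{BMS}.
The point specific to our setting is that $q$ may be chosen \emph{after} the classes which are to be represented.

\subsection{Structure of the paper}
The lemmas that we need are gathered in \S\ref{sec:auxiliary}.
In \S\ref{sec:proofs} we state Proposition~\ref{prop:main} and derive the three theorems from it.
The proposition is proved in \S\ref{sec:proposition}, and \S\ref{sec:remarks} contains an example and comments on the scope of the results.

\subsection{Notation}
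We write $f\ll g$ or $f=O(g)$ if $|f|\leq Cg$ for a constant $C$, which may depend on $L$.
The ring of integers of $K$ is $\OO_K$, and $q$ is always a positive rational integer.
We put $T^z=\smat1z01$ for $z\in\CC$, and $T=T^1$.
Matrices act on $\CC\cup\{\infty\}$ by M\"obius transformations.

The group $A\coloneqq\Gamma/[\Gamma,\Gamma]$ is written additively, and $[\gamma]$ is the class of $\gamma\in\Gamma$.
We let $U\coloneqq\{[T^s]:s\in\OO\}$, which is a subgroup of $A$.
The matrix $\smat10s1$ is conjugate to $T^{-s}$ in $\Gamma$, so its class also lies in $U$.

We use two standard facts about $\SL_2(\OO_K)$: it is finitely generated, and it acts on hyperbolic three-space with finite covolume (see~\cite[Chapter~7]{EGM}).
Both properties pass to subgroups of finite index, such as $\Gamma$.
The second implies that every orbit of such a subgroup on $\CC\cup\{\infty\}$ is dense.

\section{Auxiliary results}\label{sec:auxiliary}

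\subsection{Lemmas on symmetric matrices}

Let $\Gamma_0(q^2)$ be the group of matrices in $\Gamma$ whose lower left entry lies in $q^2\OO$.
On this group we define
\[
\mat{a}{b}{q^2c}{d}^{*}\coloneqq\mat{a}{c}{q^2b}{d}.
\]
This map is transposition followed by conjugation with $\smat100{q^2}$.
Hence $\lambda^{**}=\lambda$ and $(\lambda\lambda')^*=\lambda'^*\lambda^*$.
Its set of fixed points is
\[
\Sym_q\coloneqq\Bigl\{\mat{a}{b}{q^2b}{d}:a,b,d\in\OO,\ ad-q^2b^2=1\Bigr\}.
\]
Our first lemma identifies $\mathscr{X}(x)$ with one of these sets.

\begin{lem}\label{lem:transfer}
Let $r,w\in\OO$ satisfy $rw\equiv1\bmod q\OO$, and put
\[
g=\mat{r}{(rw-1)/q}{q}{w},\qquad h=\mat{1}{0}{qw}{1}.
\]
Then $g,h\in\Gamma$ and $\mathscr{X}(r/q)=g\,\Sym_q\,h$.
\end{lem}
\begin{proof}
Both matrices have entries in $\OO$ and determinant $1$.
Let $x=r/q$.
A matrix $\gamma\in\Gamma$ lies in $\mathscr{X}(x)$ if and only if $\tr(T^{-x}\gamma)=0$.
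We have
\[
hT^{-x}g=\mat{1}{0}{qw}{1}\mat{0}{-1/q}{q}{w}=\mat{0}{-1/q}{q}{0}.
\]
Thus, for $\mu=(\mu_{ij})\in\Gamma$,
\[
\tr(T^{-x}g\mu h)=\tr(hT^{-x}g\mu)=q\mu_{12}-\mu_{21}/q.
\]
This vanishes precisely when $\mu\in\Sym_q$.
\end{proof}

\begin{lem}\label{lem:numerator}
Let $n\geq1$ be an integer, let $v\in n^{-1}\ZZ$, and let $q$ be a multiple of $6n$.
Then there is an integer $u$ with $0\leq u<q$ such that $r=u+qv\omega$ is invertible modulo $q\OO$.
For this $r$ we have $I(r/q)=v$.
\end{lem}
\begin{proof}
The norm $r\bar r$ is a monic quadratic polynomial in $u$ with integer coefficients.
Modulo an odd prime it therefore has a non-zero value.
Modulo $2$ it is non-zero for odd $u$, because $qv$ is even.
By the Chinese remainder theorem we can make $r\bar r$ coprime to $q$, and then $r$ is invertible modulo $q\OO$.
The last assertion is clear.
\end{proof}

Next we describe a way of moving within $\Sym_q$.
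As $A$ is abelian, the map
\[
\psi_q\colon\Gamma_0(q^2)\to A,\qquad\psi_q(\lambda)\coloneqq[\lambda]+[\lambda^*],
\]
is a homomorphism.
We denote its image by $J_q$.
If $\mu\in\Sym_q$ and $\lambda\in\Gamma_0(q^2)$, then
\begin{equation}\label{eq:move}
\lambda^*\mu\lambda\in\Sym_q
\quad\text{and}\quad
[\lambda^*\mu\lambda]=[\mu]+\psi_q(\lambda).
\end{equation}
Consequently, the image $[\Sym_q]$ of $\Sym_q$ in $A$ is a union of cosets of $J_q$.
Furthermore,
\begin{equation}\label{eq:double}
2[\mu]=\psi_q(\mu)\in J_q\qquad(\mu\in\Sym_q).
\end{equation}

\begin{lem}\label{lem:parabolic}
For a positive divisor $j$ of $q$ and for $s\in\OO$, let
\[
\lambda_j(s)\coloneqq\mat{1-qjs}{j^2s}{-q^2s}{1+qjs}\in\Gamma_0(q^2).
\]
Then $\psi_q(\lambda_j(s))=(j^2-1)[T^s]$.
In particular, $U\subseteq J_q$ if $6\mid q$.
\end{lem}
\begin{proof}
For $\beta\in\ZZ$ and $z\in\OO$, the matrix
\[
P(\beta,z)\coloneqq\mat10\beta1T^z\mat10\beta1^{-1}=\mat{1-\beta z}{z}{-\beta^2z}{1+\beta z}
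\]
has class $[T^z]$.
By inspection, $\lambda_j(s)=P(q/j,j^2s)$ and $\lambda_j(s)^*=P(-qj,-s)$.
This gives the formula.
If $6\mid q$, then the choices $j=2$ and $j=3$ show that the group $J_q$ contains $3[T^s]$ and $8[T^s]$, and hence $[T^s]$.
\end{proof}

\subsection{Rows with a prime entry}

We require the prime ideal theorem for ray classes (see~\cite[Chapter~XV]{Lang}) in the following form.
Let $\mathfrak m$ be a non-zero ideal of $\OO_K$, and let $a\in\OO_K\setminus\{0\}$ be coprime to $\mathfrak m$.
Then, for all large $X$, there are $\gg_{\mathfrak m}X/\log X$ rational primes $p\leq X$ of the form $p=\pi\bar\pi$ with $\pi\in\OO_K$ and $\pi\equiv a\bmod\mathfrak m$.

The following lemma shows that one congruence condition on $q$ forces a given class of $A/U$ to be represented in $\Sym_q$.

\begin{lem}\label{lem:primes}
Let $\gamma\in\Gamma$.
There are a non-zero $b\in\OO$ and a set $\mathscr{P}$ of rational primes, having $\gg_\gamma X/\log X$ elements up to $X$ for all large $X$, with the following property.
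For each $p\in\mathscr{P}$ there are $\pi\in\OO$ of norm $p$ and $\rho\in\ZZ$ such that, whenever $q\equiv\rho\bmod p$, the matrix
\[
\mu=\mat{\pi}{b}{q^2b}{(1+q^2b^2)/\pi}
\]
lies in $\Sym_q$ and satisfies $[\mu]\in[\gamma]+U$.
\end{lem}
\begin{proof}
Two elements of $\Gamma$ with the same first row differ by a left factor of the form $\smat10s1$.
Hence the coset $[\gamma]+U$ depends only on the first row $(a,b)$ of $\gamma$.
Multiplying on the right by $T^s$ or by $\smat10s1$, we see that it is also unchanged by the operations
\[
(a,b)\mapsto(a,b+as)\quad\text{and}\quad(a,b)\mapsto(a+bs,b)\qquad(s\in\OO).
\]

Let $f$ be the conductor of $\OO$.
The finite ring $\OO/4f\OO$ is a product of local rings, and in each factor at least one of $a$ and $b$ is a unit.
Take $s=0$ in the factors where $b$ is a unit, and $s=1$ in the others.
After the first operation, $b$ is invertible modulo $4f\OO$, and in particular $b\neq0$.
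By the second operation we may then arrange that $a\equiv1\bmod4f\OO$.

Now $a$ is non-zero and coprime to $\mathfrak m=4fb\OO_K$.
Let $\mathscr{P}$ be the set of primes $p=\pi\bar\pi$ with $\pi\equiv a\bmod\mathfrak m$.
Since $f\OO_K\subseteq\OO$, we have $\pi\in a+4b\OO$.
Therefore $\pi\in\OO$, the row $(\pi,b)$ belongs to the coset $[\gamma]+U$, and $p\equiv1\bmod4$.

The ring $\OO/\pi\OO$ has $p$ elements, so it equals $\ZZ/p\ZZ$.
In this field $b$ is invertible and $-1$ is a square.
Hence there is a \emph{rational} integer $\rho$ with $\rho^2b^2\equiv-1\bmod\pi\OO$.
If $q\equiv\rho\bmod p$, then $\mu$ has entries in $\OO$, determinant $1$ and first row $(\pi,b)$.
The lemma follows.
\end{proof}

\subsection{Auxiliary estimates}

The rest of this section is needed only for the bound in Theorem~\ref{thm:classnumberone}.

\begin{lem}\label{lem:trivialbound}
If $a,c\in\OO$ are coprime and $c\neq0$, then $\Dt(a,c)\ll|c|\log(2|c|)$.
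\end{lem}
\begin{proof}
The function $E_1$ is $L$-periodic and vanishes on $L$.
Outside $L$ it differs from the Weierstrass zeta-function by an $\RR$-linear function (see~\cite{Sczech}), so that $E_1(z)\ll1/\operatorname{dist}(z,L)$ there.
Multiplication by $a$ permutes $L/cL$.
We apply the Cauchy--Schwarz inequality and represent each class by an element of least modulus.
This gives
\[
|D(a,c)|\leq\frac1{|c|}\sum_{w\in L/cL}\Bigl|E_1\Bigl(\frac wc\Bigr)\Bigr|^2
\ll|c|\sum_{\substack{w\in L\\0<|w|\ll|c|}}\frac1{|w|^2}
\ll|c|\log(2|c|).\qedhere
\]
\end{proof}

We measure matrices by
\[
\Bigl\|\mat abcd\Bigr\|_q\coloneqq\max\{|a|,\ q|b|,\ |c|/q,\ |d|\}.
\]
Directly from the definitions, for $\lambda,\lambda'\in\Gamma_0(q^2)$, $6\mid q$ and $j\in\{2,3\}$, we have
\begin{equation}\label{eq:norm}
\|\lambda\lambda'\|_q\leq2\|\lambda\|_q\|\lambda'\|_q,\qquad
\|\lambda^*\|_q=\|\lambda\|_q,\qquad
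\|\lambda_j(s)\|_q\ll q(1+|s|).
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

All three theorems rest on the next proposition, whose proof is postponed to \S\ref{sec:proposition}.

\begin{prop}\label{prop:main}
Let $n$ be a positive integer.
\begin{enumerate}
\item There is a multiple $q$ of $6n$ such that $[\Sym_q]=A$.
\item Suppose that $\Psi(\Gamma)\subseteq\QQ$.
Then there is a multiple $q$ of $6n$ with $q\ll n(\log3n)^{O(1)}$ such that every $m\in\Psi(\Gamma)$ equals $\Psi(\mu)$ for some $\mu\in\Sym_q$ with
\[
\|\mu\|_q\ll q^6\bigl(|m|+q^2\log q\bigr)^2.
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:traces}]
Let $n$ be the denominator of $v$.
Take $q$ from Proposition~\ref{prop:main}(1) and $r$ from Lemma~\ref{lem:numerator}, and put $x=r/q$.
Then $I(x)=v$.
By Lemma~\ref{lem:transfer}, the image of $\mathscr{X}(x)$ in $A$ is $[g]+[\Sym_q]+[h]=A$.
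Hence every coset $C$ contains a matrix $\gamma\in\mathscr{X}(x)$.

It remains to prove density.
The matrix $\iota=T^{-x}\gamma$ has trace zero, so it has exactly two fixed points on $\CC\cup\{\infty\}$.
Let $\Lambda$ be the group of matrices in $\Gamma$ which are congruent to the identity modulo $q^2\OO$.
Since $qx\in\OO$, we have $T^x\Lambda T^{-x}\subseteq\Gamma$.
Let $\lambda\in\Lambda$ be such that $\xi=\lambda\infty$ is finite and is not fixed by $\iota$.
As $\Lambda$ has finite index in $\Gamma$, such points $\xi$ are dense in $\CC$.
Put
\[
\tau=\lambda T\lambda^{-1}
\quad\text{and}\quad
\tau'=T^x\tau T^{-x}=(T^x\lambda T^{-x})\,T\,(T^x\lambda T^{-x})^{-1}.
\]
Both matrices are conjugate to $T$ in $\Gamma$.
Therefore $\gamma_j\coloneqq\tau'^{\,j}\gamma\tau^{-j}$ lies in $C$ for every integer $j$.
It also lies in $\mathscr{X}(x)$, because $T^{-x}\gamma_j=\tau^j\iota\tau^{-j}$ has trace zero.

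The transformation $\tau$ is parabolic with fixed point $\xi$.
Thus, as $j\to\infty$, both $\tau^j$ and $\tau^{-j}$ tend to $\xi$ uniformly on compact sets not containing $\xi$.
It follows that $\iota\tau^{-j}\infty\to\iota\xi\neq\xi$, and then that
\[
\gamma_j\infty=T^x\tau^j\bigl(\iota\tau^{-j}\infty\bigr)\longrightarrow x+\xi.
\]
For large $j$ the point $\gamma_j\infty$ is finite, and so it belongs to the set in the theorem.
The closure of that set therefore contains all the points $x+\xi$, and these are dense in $\CC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The coprime pairs $(a,c)$ are exactly the first columns of the matrices in $\Gamma$.
Since $I(K)=\QQ$, formula~\eqref{eq:Sczech} shows that every value lies in $\QQ+\Psi(\Gamma)$.

Conversely, write $t=v-\Psi(\gamma_0)$ with $v\in\QQ$ and $\gamma_0\in\Gamma$.
We apply Theorem~\ref{thm:traces} to $v$ and the coset $C=\gamma_0[\Gamma,\Gamma]$, on which $\Psi$ is constant.
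Every $\smat abcd\in\mathscr{X}(x)\cap C$ with $c\neq0$ satisfies
\[
\Dt(a,c)=I(x)-\Psi(\gamma_0)=t,
\]
and the corresponding quotients $a/c$ are dense in $\CC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classnumberone}]
As $\Dt$ is rational, we have $\Psi(\Gamma)\subseteq\QQ$.
Surjectivity and the density of the fibres thus follow from Theorem~\ref{thm:range}.

For the bound, put $t=k/n$, $v=t-\lfloor t\rfloor$ and $H=\max\{|k|,n\}$.
Take $q$ from Proposition~\ref{prop:main}(2) and $r$ from Lemma~\ref{lem:numerator}, and note that $r\ll q$.
Choose an inverse $w\ll q$ of $r$ modulo $q\OO$, and let $g$ and $h$ be as in Lemma~\ref{lem:transfer}.
By~\eqref{eq:Sczech} and Lemma~\ref{lem:trivialbound} we have $\Psi(g)\ll q\log q$, while $\Psi(h)=-I(qw)\ll q^2$.
Since $\Psi(T^\omega)=1$, the number
\[
m\coloneqq-\lfloor t\rfloor-\Psi(g)-\Psi(h)\ll|t|+q^2
\]
lies in $\Psi(\Gamma)$.
Let $\mu=(\mu_{ij})\in\Sym_q$ be the matrix supplied by the proposition for this $m$, and write $g\mu h=\smat abcd\in\mathscr{X}(r/q)$.

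If $c$ were zero, then $a+d=0$ and $ad=1$, which is impossible because $i\notin K$.
Hence $c\neq0$, and
\[
\Dt(a,c)=v-\Psi(g)-m-\Psi(h)=t.
\]
Finally,
\begin{align*}
c&=q\mu_{11}+q^2w\mu_{12}+w\mu_{21}+qw^2\mu_{22}\\
&\ll q^3\|\mu\|_q\ll q^9\bigl(|t|+q^2\log q\bigr)^2\ll H^{13}(\log3H)^{O(1)}\ll H^{14}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:proposition}

The two parts share the construction of $q$, which we give first.

\subsection*{Choice of the level}
Fix matrices $\gamma_1,\dots,\gamma_e\in\Gamma$ which do not depend on $n$.
Apply Lemma~\ref{lem:primes} to each of them, obtaining elements $b_i$ and sets $\mathscr{P}_i$.
The number $6n$ has $O(\log3n)$ prime factors.
We can therefore choose distinct primes $p_i\in\mathscr{P}_i$ with
\[
p_i\nmid6n\quad\text{and}\quad p_i\ll(\log3n)^2.
\]
Let $\pi_i$ and $\rho_i$ be the elements attached to $p_i$ by the lemma.
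The Chinese remainder theorem yields a positive integer $q$ with
\[
q\equiv0\bmod6n,\qquad q\equiv\rho_i\bmod p_i\quad(1\leq i\leq e),\qquad q\ll n(\log3n)^{2e}.
\]
For this $q$ and every $i$ we have
\begin{equation}\label{eq:representatives}
\mu_i\coloneqq\mat{\pi_i}{b_i}{q^2b_i}{(1+q^2b_i^2)/\pi_i}\in\Sym_q
\quad\text{and}\quad
[\mu_i]\in[\gamma_i]+U.
\end{equation}

\subsection*{Part (1)}
The group $A$ is finitely generated, so $A/2A$ is finite.
Choose the $\gamma_i$ so that their classes generate $A$ and meet every coset of $2A$.

As $6\mid q$, Lemma~\ref{lem:parabolic} gives $U\subseteq J_q$.
Since $[\Sym_q]$ is a union of cosets of $J_q$, it follows from~\eqref{eq:representatives} that $[\gamma_i]\in[\Sym_q]$ for every $i$.
By~\eqref{eq:double} we then have $2[\gamma_i]\in J_q$ for every $i$, and hence $2A\subseteq J_q$.
Thus $[\Sym_q]$ is a union of cosets of $2A$, and it meets each of them.
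This proves that $[\Sym_q]=A$.

\subsection*{Part (2)}
Here $\Psi(\Gamma)$ is a finitely generated subgroup of $\QQ$ which contains $\ZZ$.
Choose the $\gamma_i$ so that the numbers $\Psi(\gamma_i)$ represent the finitely many classes of $\Psi(\Gamma)/\ZZ$.
The homomorphism $\Psi$ factors through $A$ and maps $U$ onto $\ZZ$.
By~\eqref{eq:representatives}, the numbers $\Psi(\mu_i)$ therefore also represent all these classes.
The $b_i$ are fixed and non-zero, and $1\leq|\pi_i|\ll q$.
Together with~\eqref{eq:Sczech} and Lemma~\ref{lem:trivialbound}, this gives
\[
\|\mu_i\|_q\ll q^2\quad\text{and}\quad\Psi(\mu_i)\ll q^2\log q.
\]

Given $m\in\Psi(\Gamma)$, pick $i$ with $m-\Psi(\mu_i)\in\ZZ$ and write
\[
m-\Psi(\mu_i)=3m_2+8m_3\qquad\text{with }m_2\in\ZZ,\ m_3\in\{0,1,2\}.
\]
Then $m_2\ll|m|+q^2\log q$.
Put $\lambda=\lambda_2(m_2\omega)\lambda_3(m_3\omega)$ and $\mu=\lambda^*\mu_i\lambda$.
By~\eqref{eq:move} and Lemma~\ref{lem:parabolic}, we have $\mu\in\Sym_q$ and
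\[
\Psi(\mu)=\Psi(\mu_i)+3m_2+8m_3=m.
\]
Lastly, \eqref{eq:norm} gives $\|\lambda\|_q\ll q^2(1+|m_2|)$, and so
\[
\|\mu\|_q\ll q^6(1+|m_2|)^2\ll q^6\bigl(|m|+q^2\log q\bigr)^2.
\]
This completes the proof of the proposition.\qed

\section{Remarks and an example}\label{sec:remarks}

The construction is explicit enough to produce closed formulae.
Take $q=2$ and $r=w=1$ in Lemma~\ref{lem:transfer}, so that $g=h=\smat1021$ and $\Psi(g)=\Psi(h)=0$.
For $s\in\OO$ let
\[
\mu=\lambda_2(s)^*\lambda_2(s)=\mat{1-8s+20s^2}{3s-20s^2}{12s-80s^2}{1+8s+80s^2}.
\]
Then $\Psi(\mu)=3I(s)$ by Lemma~\ref{lem:parabolic}.
Reading off the first column of $g\mu h\in\mathscr{X}(1/2)$, we find that
\[
\Dt\bigl(1-2s-20s^2,\ 4+24s+40s^2\bigr)=-3I(s)\qquad(s\in\OO).
\]
This one family already gives every multiple of $3$, whereas $12s(a,c)$ is never a non-zero integer.

The reason for the difference is visible in the proof.
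In the classical case a value determines $(a+d)/c$ modulo $\ZZ$, and hence it determines $q$.
In the elliptic case we were able to make $q$ divisible by $6$ and to impose on it the congruences of Lemma~\ref{lem:primes}.

Since Theorem~\ref{thm:traces} does not refer to $L$, it also describes joint values.
Let $L_1,\dots,L_\ell$ be lattices with the same ring of multipliers and with non-vanishing $E_2(0)$, and let $\Dt_i$ and $\Psi_i$ be the associated sums and homomorphisms.
The proof of Theorem~\ref{thm:range} shows that the vectors $(\Dt_1(a,c),\dots,\Dt_\ell(a,c))$, with $a,c$ coprime and $c\neq0$, form exactly the group
\[
\QQ\cdot(1,\dots,1)+\bigl\{(\Psi_1(\gamma),\dots,\Psi_\ell(\gamma)):\gamma\in\Gamma\bigr\}.
\]

We have not tried to optimise the exponent $14$ in Theorem~\ref{thm:classnumberone}.
By Lemma~\ref{lem:trivialbound}, it cannot be replaced by a number less than $1$.
Finally, if $\OO$ is not a principal ideal domain, then some elements of $K$ are not quotients of coprime elements of $\OO$.
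Formula~\eqref{eq:Sczech} does not apply to the corresponding pairs $(a,c)$, and Theorem~\ref{thm:range} makes no claim about them.

\end{document}
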